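# Fluctuations of additive functionals on split trees and fractional split trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmgren, Ischebeck and Janson found the first order of additive functionals with small toll functions on split trees and fractional split trees, and conjectured that asymptotic normality is typical. We determine the second order. For every split vector, such a functional is a function of the split vectors plus a mixed Gaussian term of order $n^{\beta/2}$. Under mild conditions we expand that function over the roots of the characteristic equation. A root contributes only if it is not shared by almost every realization of the split vector. If all contributing roots lie to the left of $\Re z=\beta/2$, a central limit theorem holds. If one lies to the right, some fringe tree counts have variance of larger order. We also give power-saving error terms for the mean.

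## 1 Introduction

Split trees were introduced by Devroye [6], and fractional split trees by Holmgren, Ischebeck and Janson [8]. Fix integers $b\ge2$, $s\ge1$ and $s_0,s_1\ge0$ with $s_0+bs_1\le s+1$. Let $\mathcal V=(V_1,\dots,V_b)$ be random, with $V_i\ge0$, $\sum_iV_i\le1$ and $\sum_i\mathbb P(V_i>0)>1$. Ordinary split trees have $\sum_iV_i=1$.

Each node $v$ of the infinite $b$-ary tree carries independent *data*: a copy of $\mathcal V$, and a uniform variable used to allocate balls. The root receives $n$ balls. A node that receives $n_v\le s$ balls passes none on. A node with $n_v>s$ keeps $s_0$ balls and gives $s_1$ to each child. It sends each remaining ball independently to child $i$ with probability $V_i$, and discards it with probability $1-\sum_iV_i$. The tree $T_n$ consists of the nodes with $n_v>0$, labelled by $n_v$. For a *toll function* $\phi$, put
$$X_n=X_n(\phi)=\sum_{v\in T_n}\phi(T_n^v),\qquad \phi_n=\mathbb E\phi(T_n),\qquad a_n=\mathbb EX_n,$$
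where $T_n^v$ is the fringe subtree at $v$. The toll $\delta_k(T_n)=\mathbf 1(n=k)$ counts fringe subtrees with $k$ balls.

Let $V$ be a uniformly chosen coordinate of $\mathcal V$. For $\Re z>0$, put
$$S(z)=\sum_iV_i^z,\qquad m(z)=\mathbb ES(z).$$
A *root* is a solution of $m(z)=1$. The only real root is the Malthusian parameter $\beta\in(0,1]$, and we set $\mu=-m'(\beta)$. Let $M_v$ be the product of the splitters on the path to $v$, and let $\mathcal G$ be the $\sigma$-field of all split vectors. Since $m(2\beta)<1$, the martingale $W_j=\sum_{|v|=j}M_v^\beta$ converges in $L_2$ to a limit $W$. If $S(\beta)=1$ a.s., then $W=1$.

The main theorems of [8] give $a_n=(\varpi(\ln n)+o(1))n^\beta$ and, for tolls determined by the first split and $\varpi$ bounded away from zero, a limit law on the scale $n^\beta$. This law is degenerate for every ordinary split tree. Remark 2.4 of [8] conjectures that $X_n$ is then typically asymptotically normal, and notes that $b$-ary search trees with $b>26$ are exceptions.

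Normal limits and phase changes are known for particular models, including binary and $b$-ary search trees [5, 9, 10], quadtrees [4] and tries [13]. The closest general results are those of Janson and Neininger [14] on fragmentation trees, and of Janson [12], Iksanov, Kolesko and Meiners [11] and Berzunza Ojeda and Connor [3] on Crump–Mode–Jagers processes. Those models have no multinomial allocation of balls.

The threshold $\beta/2$ and the centering by martingale limits come from that literature. Cutting the tree at a fixed subtree size is a standard device, see [9, 13]. The modified toll in Section 4.2 and the Gamma delay in Section 4.4 are taken from [8, Section 6].

**Notation.** Let $\mathbb L$ be the closed subgroup of $\mathbb R$ generated by the support of $\ln V$ on $\{V>0\}$. Thus $\mathbb L=d\mathbb Z$ in the lattice case and $\mathbb L=\mathbb R$ otherwise. Integrals over $d\mathbb Z$ are $d$ times sums. *Periodic* means continuous and $\mathbb L$-invariant, hence constant in the nonlattice case. In the lattice case, roots are counted modulo $2\pi i/d$.

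For a function $\xi$ of the data, $\xi^{(v)}$ is the same function of the data in the subtree at $v$. We write $\|\cdot\|$ for the $L_2$ norm, $O_2$ for bounds in this norm, and $\Delta$ for forward differences. The *Poisson transform* of $(u_k)$ is $e^{-x}\sum_ku_kx^k/k!$. Finally, $r=s_0+(b-1)s_1$ and $h^*(z)=\int_0^\infty h(x)x^{-z-1}dx$.

## 2 Results

Suppose that $\phi_n=O(n^\gamma)$ with $0<\gamma<\beta$. Put $A_0=A_1=0$ and $A_k=a_{k+s_1}$ for $k\ge2$. Let $F$ be the Poisson transform of $(A_k)$, and let
$$g(x)=F(x)-b\,\mathbb EF(xV).$$
If $s_0=s_1=0$ and $\phi_n=0$ for $n\le s$, then $g$ is the Poisson transform of $(\phi_n)$. Lemma 4.2 gives $|g(x)|\le C\min(x^\gamma,x^2)$. For $\gamma<\Re z<2$ we may therefore define
$$G(z,x)=\int_{\mathbb L}g(xe^u)e^{-zu}\,du=x^zc(z,\ln x).$$
Here $c(z,\cdot)$ is periodic, and equals $g^*(z)$ in the nonlattice case.

We say that **(H)** holds if at least one of the following does:

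- **(H1)** $\mathbb L=d\mathbb Z$.
- **(H2)** The law of $V$ has a density on $(0,1]$.
- **(H3)** $\phi_n=\phi_n'+\phi_n''$, where $\Delta\phi_n'=O(n^{\gamma-1})$ and $\phi_n''=O(n^{\gamma-1/4})$.

Under (H1) or (H2), only finitely many roots have $\Re z>\gamma$; under (H2) this follows from the Riemann–Lebesgue lemma. Condition (H3) does not involve $\mathcal V$. It covers $\delta_k$, the number of nodes and the toll $\ln n$. If $\beta>1/2$, it covers every bounded toll with $\gamma=1/4$.

**Theorem 2.1.** *Let $\phi_n=O(n^\gamma)$ with $0<\gamma<\beta$, and put $\varpi=c(\beta,\cdot)/\mu$.*

*(i) We have $a_n=F(n)+O(n^\gamma)=(\varpi(\ln n)+o(1))n^\beta$. If $\|\phi(T_n)\|=O(n^\gamma)$, then $n^{-\beta}X_n-\varpi(\ln n)W\to0$ in $L_2$.*

*(ii) Assume (H), and that finitely many roots have $\Re z>\gamma$. If $\alpha\in(\gamma,\beta)$ is not the real part of a root, then*
$$a_n=\sum_{m(\lambda)=1,\ \Re\lambda>\alpha}\operatorname*{Res}_{z=\lambda}\frac{G(z,n)}{1-m(z)}+O(n^\alpha).$$

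For a periodic function $\sigma\ge0$, we write $Y_n\approx\sigma(\ln n)\sqrt W\,\mathcal N$ if $\mathbb EY_n^2=\sigma^2(\ln n)+o(1)$ and
$$\mathbb E\big[\xi e^{i\theta Y_n}\big]-\mathbb E\big[\xi e^{-\theta^2\sigma^2(\ln n)W/2}\big]\to0$$
for all real $\theta$ and all bounded $\mathcal G$-measurable $\xi$. In the nonlattice case this is stable convergence to $\sigma\sqrt W\mathcal N$, with $\mathcal N$ an independent standard normal variable.

The next theorem needs no condition on the split vector, and the toll may depend on the whole subtree.

**Theorem 2.2.** *Let $\|\phi(T_n)\|=O(n^\gamma)$ with $0<\gamma<\beta/2$, and put $\mathcal F(x)=\sum_vg(xM_v)$. Then, for some periodic $\sigma_0\ge0$,*
$$\frac{X_n-\mathcal F(n)}{n^{\beta/2}}\approx\sigma_0(\ln n)\sqrt W\,\mathcal N.$$

To expand the centering, define
$$K(z)=\frac{S(z)-m(z)}{1-m(z)},\qquad \mathcal W(z)=\sum_vM_v^zK^{(v)}(z).$$
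The terms of $\mathcal W(z)$ are orthogonal, so the series converges in $L_2$ when $\Re z>\beta/2$ and $m(z)\ne1$. Call a root *active* if it is a pole of $K$ with positive probability. A simple root $\lambda$ is thus inactive exactly when $S(\lambda)=1$ a.s. Put
$$\rho=\sup\{\Re\lambda:\lambda\text{ active}\},\qquad \sup\emptyset=0.$$

**Theorem 2.3.** *Let $\|\phi(T_n)\|=O(n^\gamma)$ with $0<\gamma<\beta/2$. Assume (H), and that finitely many active roots have $\Re z>\gamma$. Put*
$$R(x)=\sum_{\lambda\text{ active},\ \Re\lambda>\beta/2}\operatorname*{Res}_{z=\lambda}G(z,x)\mathcal W(z).$$
*Let $p\ge0$ be the largest order, over all $x>0$, of a pole of $G(z,x)K(z)$ on the line $\Re z=\beta/2$. Let $q=\max(2p-1,0)$. Then, for some periodic $\sigma\ge0$,*
$$\frac{X_n-a_n-R(n)}{\sqrt{n^\beta\ln^qn}}\approx\sigma(\ln n)\sqrt W\,\mathcal N.$$
*If $p\ge1$, then $\sigma^2(t)=(q\mu)^{-1}\sum_{\Re\lambda=\beta/2}\mathbb E|\kappa_\lambda(t)|^2\not\equiv0$, where*
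$$\kappa_\lambda(t)=\frac1{(p-1)!}\operatorname*{Res}_{z=\lambda}(z-\lambda)^{p-1}c(z,t)K(z).\tag{2.1}$$

A simple active root contributes $-G(\lambda,n)(W_\lambda-1)/m'(\lambda)$ to $R(n)$, where $W_\lambda=\lim_j\sum_{|v|=j}M_v^\lambda$. For $\lambda=\beta$ this is $\varpi(\ln n)n^\beta(W-1)$, the term found in [8].

If $\rho<\beta/2$, we may take $\gamma\ge\rho$. Then $R=0$, $q=0$ and $W=1$, which gives the conjectured central limit theorem.

**Corollary 2.4.** *Let $\|\phi(T_n)\|=O(n^\gamma)$ with $0<\gamma<\beta/2$. If (H) holds and $\rho<\beta/2$, then $(X_n-a_n)/n^{\beta/2}\approx\sigma(\ln n)\mathcal N$. In particular, $\operatorname{Var}X_n=(\sigma^2(\ln n)+o(1))n^\beta$.*

**Proposition 2.5.** *Let all $\|\phi(T_n)\|$ be finite, and let $\phi(T_n)$ be a function of $(n,n_1,\dots,n_b)$ for large $n$. If $X_k$ is not a.s. constant for some $k\ge s_1$, then $\operatorname{Var}X_n=\Omega(n^\beta)$.*

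This applies to $\delta_k$ for $k\ge s+2$, since a child of the root of $T_{k+r}$ has $k$ balls with probability $m(k-s_1)\in(0,1)$.

The last theorem shows that the threshold $\beta/2$ is exact.

**Theorem 2.6.** *(i) For any split vector, if $\beta/2<\alpha<\rho$, then $\operatorname{Var}X_n(\delta_k)\ne O(n^{2\alpha})$ for all large $k$. If $s_0=s_1=0$, this holds for all $k>s$.*

*(ii) In the setting of Theorem 2.3, let $S(\beta)=1$ a.s. Suppose that, for some $x$, $G(z,x)K(z)$ has a pole in $\Re z>\beta/2$. Then $(X_n-a_n)/\sqrt{\operatorname{Var}X_n}$ does not converge in distribution to $\mathcal N$. If $\rho>\beta/2$, such a pole exists for $\phi=\delta_k$ and all large $k$.*

Consequently, for an ordinary split tree satisfying (H2), the counts $X_n(\delta_k)$ are asymptotically normal for all large $k$ **if and only if** $\rho\le1/2$.

**Remark 2.7.** Theorem 2.3 does not cover singular nonlattice split vectors that have infinitely many active roots in every half-plane $\Re z>\gamma$ with $\gamma<\beta/2$. Theorems 2.2 and 2.6(i) do cover them. When $q=0$, we prove $\sigma>0$ only for tolls as in Proposition 2.5.

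## 3 Examples

**Example 3.1 (Tries and digital search trees).** For deterministic $\mathcal V$, we have $\mathcal F=F$ and $W=1$. Theorems 2.1 and 2.2 give a Gaussian limit, with centering $a_n$, for every toll that is $O_2(n^\gamma)$ with $\gamma<\beta/2$. The main theorem of [13] for tries assumes boundedness and a monotonicity condition; neither is needed here.

**Example 3.2 (Search trees and quadtrees).** For $b$-ary search trees, $m(z)=b!/((z+1)\cdots(z+b-1))$. For $\ell$-dimensional quadtrees, $m(z)=(2/(1+z))^\ell$. In both cases every root other than $1$ is active, so $\rho<1/2$ exactly when $b\le26$, respectively $\ell\le8$ [5, 4]. In these ranges Corollary 2.4 covers all tolls that are $O_2(n^\gamma)$ with $\gamma<1/2$, including that of the independence number.

**Example 3.3 (Fractional split trees).** The tree of coordinatewise maxima in [8] has $\mathcal V=(U^2,(1-U)^2)$ with $U$ uniform. Its only root, $1/2$, is inactive, so Corollary 2.4 applies.

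If instead $\mathcal V$ consists of two of the three spacings of two uniform points, then $m(z)=4/((z+1)(z+2))$. The only root, $\beta=(\sqrt{17}-3)/2$, is active. Theorems 2.1 and 2.3 give $n^{-\beta/2}(X_n-\varpi Wn^\beta)\approx\sigma\sqrt W\mathcal N$.

**Example 3.4 (A mixture of two tries).** Let $s_0=s_1=0$, and let $\mathcal V$ be $(\frac12,\frac12)$ or $(\frac13,\frac23)$ with equal probability. By Dirichlet's approximation theorem, $m(\cdot+i\tau_j)\to m$ locally uniformly for some $\tau_j\to\infty$. Hurwitz's theorem gives nonreal roots $\lambda_j$ with $\Re\lambda_j\to1$.

As $V$ is nonlattice, $\Re\lambda_j<1$. Hence $2^{1-\lambda_j}\ne1$, so $\lambda_j$ is active and $\rho=1$. For $k>s$, the variance of $X_n(\delta_k)$ is therefore not $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, although it is linear for each of the two tries.

## 4 Asymptotic mean

### 4.1 Counting large nodes

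Let $\widehat V$ have law $by^\beta\,\mathbb P(V\in dy)$, and let $\widehat Y_j$ be a product of $j$ independent copies of it. If $h(0)=0$, then $\mathbb E\sum_{|v|=j}h(xM_v)=\mathbb E[\widehat Y_j^{-\beta}h(x\widehat Y_j)]$. The random walk $-\ln\widehat Y_j$ has drift $\mu$, and its renewal measure is uniformly bounded on unit intervals.

Let $h$ be continuous with $|h(y)|\le C\min(y^\alpha,y^2)$, where $0\le\alpha<\beta$. Then $\mathbb E\sum_v|h(xM_v)|=O(x^\beta)$, and the key renewal theorem [1, Chapter V] gives, as $x\to\infty$,
$$x^{-\beta}\,\mathbb E\sum_vh(xM_v)=\frac1\mu\int_{\mathbb L}h(xe^u)(xe^u)^{-\beta}du+o(1).\tag{4.1}$$

For $n>B\ge s+1$, let $\partial_B$ be the set of nodes with $0<n_v\le B$ whose parent has more than $B$ balls.

**Lemma 4.1.** *With constants independent of $n$, $B$ and $j$:*

*(a) $\mathbb E\sum_{n_v>B}n_v^\alpha\le Cn^\beta B^{\alpha-\beta}$ for $0\le\alpha<\beta$. In particular, $\mathbb E|\partial_B|\le C(n/B)^\beta$.*

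*(b) $\mathbb E\sum_{n_v>B}n_v^\beta\le Cn^\beta\ln n$.*

*(c) $\mathbb E\sum_{|v|=j,\,n_v>B}n_v^\alpha\le Cn^\alpha m(\alpha)^j$ for $0<\alpha\le2$.*

*Proof.* Given $\mathcal G$, induction on $|v|$ shows that $N=n_v-s_1$ is stochastically dominated by $\operatorname{Bin}(n,M_v)$. Since $s_1\le s$, the inequality $n_v>B$ implies $N\ge2$, and so $n_v^\alpha\le CB^{\alpha-2}N(N-1)$. Using this when $y=nM_v/B\le1$, and ordinary binomial moments otherwise, we get
$$\mathbb E[n_v^\alpha\mathbf 1(n_v>B)\mid\mathcal G]\le CB^\alpha\min(y^\alpha,y^2).$$
Part (c) is immediate. Parts (a) and (b) follow from the bound on the renewal measure. ∎

For fixed $n$, each level has at most $n$ nodes and the height has geometric tails. Indeed, the height is at most $n$ if $r>0$, while for $r=0$ two balls stay together for $j$ steps with probability at most $m(2)^j$. Thus all sums over $T_n$ below have the required moments.

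Given the data outside the subtrees of two incomparable nodes, their ball counts are known and the two subtrees are independent. Hence centered terms on an antichain selected from ancestral data are orthogonal.

If $Z_n$ are functions of the data with $Z_0=0$, their *toll* is $\psi_n=Z_n-\sum_iZ^{(i)}_{n_i}$. Telescoping gives
$$Z_n=\sum_{n_v>B}\psi^{(v)}_{n_v}+\sum_{v\in\partial_B}Z^{(v)}_{n_v}.\tag{4.2}$$

### 4.2 Poissonization

**Lemma 4.2.** *If $\phi_n=O(n^\gamma)$ with $0<\gamma<\beta$, then $F=\mathbb E\mathcal F$, $|a_n-F(n)|\le Cn^\gamma$, and*
$$|g^{(j)}(x)|\le C\min(x^{2-j},x^{\gamma-j/2})\quad(j=0,1,2),\tag{4.3}$$
$$|F'(t)-F'(y)|\le C|t-y|(1+y)^{\gamma-1}\quad(t,y\ge0).\tag{4.4}$$

*Proof.* Put $\Phi_k=A_k-b\,\mathbb EA_{\operatorname{Bin}((k-r)^+,V)}$. For large $k$, conditioning on the first split gives
$$\Phi_k=\phi_{k+s_1}+\varepsilon_k,\qquad \varepsilon_k=b\sum_{j=0}^1a_{j+s_1}\mathbb P(\operatorname{Bin}(k-r,V)=j).$$
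Here $\varepsilon_k=O(1)$ and $\Delta\varepsilon_k=O(1/k)$. For $k\ge r$,
$$\Delta A_k=\Delta\Phi_k+b\,\mathbb E[V\Delta A_{\operatorname{Bin}(k-r,V)}].$$
By Jensen's inequality, $b\,\mathbb E[V(1+\operatorname{Bin}(k-r,V))^\gamma]\le(m(1+\gamma)+o(1))(1+k)^\gamma$. As $m(1+\gamma)<1$, the quantity $\max_{j\le k}|\Delta A_j|(1+j)^{-\gamma}$ stays bounded. Therefore
$$\Phi^0_k:=A_k-b\,\mathbb EA_{\operatorname{Bin}(k,V)}=O(k^\gamma),\qquad\Phi^0_0=\Phi^0_1=0.$$

The Poisson transform of $\Phi^0$ is $g$, which gives (4.3) for $x\le1$. With $\Pi\sim\operatorname{Po}(x)$,
$$xg'(x)=\mathbb E[\Phi^0_\Pi(\Pi-x)],\qquad x^2g''(x)=\mathbb E[\Phi^0_\Pi((\Pi-x)^2-\Pi)].$$
The Cauchy–Schwarz inequality now gives (4.3) for $x\ge1$.

Iterate the definition of $\Phi^0$. The remainder after $j$ steps is at most $C_km(2)^j$, because $A_0=A_1=0$. Hence
$$A_k=\sum_v\mathbb E\Phi^0_{\operatorname{Bin}(k,M_v)},\qquad F(x)=\sum_v\mathbb Eg(xM_v).$$
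By (4.3),
$$|\mathcal F''(x)|\le C(1+x)^{\gamma-1}\sum_vM_v^{1+\gamma}.\tag{4.5}$$
Taking expectations and integrating proves (4.4), since $|(1+t)^\gamma-(1+y)^\gamma|\le|t-y|(1+y)^{\gamma-1}$. As $F'(0)=0$, we also get $F'(x)=O(x^\gamma)$.

By [2], the total variation distance between $\operatorname{Bin}(k,w)$ and $\operatorname{Po}(kw)$ is at most $w\min(1,kw)$. Both laws have second moment at most $kw+(kw)^2$. Hölder's inequality with exponent $2/\gamma$ yields
$$\big|\mathbb E\Phi^0_{\operatorname{Bin}(k,w)}-g(kw)\big|\le C\big(w\min(1,kw)\big)^{1-\gamma/2}\big(kw+(kw)^2\big)^{\gamma/2}\le Ck^\gamma w^{1+\gamma/2}.$$
Take $w=M_v$ and sum over $v$. Since $m(1+\gamma/2)<1$, we obtain $A_k=F(k)+O(k^\gamma)$. The shift by $s_1$ costs another $O(n^\gamma)$. ∎

### 4.3 The law of large numbers

**Lemma 4.3.** *Let $\ell(n)=n^\beta\ln^q(n+1)$ with $q\ge0$. Suppose that $\|\phi(T_n)\|=o(\ell(n))$ and $a_n=(\pi(\ln n)+o(1))\ell(n)$, with $\pi$ periodic. Then $X_n/\ell(n)-\pi(\ln n)W\to0$ in $L_2$.*

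*Proof.* The toll of $Z_n=X_n-a_n$ is centered and $O_2(\ell(n))$. Use (4.2) with $B=s+1$. By orthogonality and Lemma 4.1, generation $j$ of the first sum has squared norm $O(\ell(n)^2m(2\beta)^j)$. The second sum has squared norm $O(n^\beta)$. Thus $\|Z_n\|=O(\ell(n))$.

Now fix $j$. The tolls at depth less than $j$ contribute $o(\ell(n))$ in $L_2$. For each $v$, $n_v/n\to M_v$ boundedly in probability. Hence
$$\ell(n)^{-1}\sum_{|v|=j}a_{n_v}-\pi(\ln n)W_j\to0\ \text{ in }L_2,\qquad\limsup_n\ \ell(n)^{-2}\Big\|\sum_{|v|=j}Z^{(v)}_{n_v}\Big\|^2\le Cm(2\beta)^j.$$
Let $j\to\infty$. ∎

*Proof of Theorem 2.1(i).* Combine Lemma 4.2, (4.1) with $h=g$, and Lemma 4.3 with $q=0$. ∎

### 4.4 Shifting the contour

For a signed measure $\eta$ on $(0,1]\cap e^{\mathbb L}$, put $m_\eta(z)=\int y^z\eta(dy)$ and $K_\eta=m_\eta/(1-m)$. Let $\nu$ be $b$ times the law of $V$ on $(0,1]$, so that $m=m_\nu$.

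**Lemma 4.4.** *Assume $\phi_n=O(n^\gamma)$ and (H). Let $\Lambda$ be a finite set of roots, and let $\alpha\in(\gamma,\beta)$ differ from their real parts. Consider all $\eta$ of total variation at most $2b$ for which $K_\eta$ has no pole in $\Re z>\gamma$ outside $\Lambda$. Uniformly in such $\eta$ and in $x\ge1$,*
$$\Psi(x):=\int F(xy)\,\eta(dy)=\sum_{\lambda\in\Lambda,\ \Re\lambda>\alpha}\operatorname*{Res}_{z=\lambda}G(z,x)K_\eta(z)+O(x^\alpha).$$

*Proof.* We first show that, for each $\varepsilon>0$, $K_\eta$ is uniformly bounded on the part of the strip $\alpha\le\Re z\le3/2$ at distance at least $\varepsilon$ from $\Lambda$.

Suppose instead that $|K_{\eta_j}(z_j)|\to\infty$. Since $|m|\le b$, Montel's theorem lets us assume that $\Re z_j\to x_0$ and that $m(\cdot+i\Im z_j)\to m_\infty$ locally uniformly in $\Re z>0$. Now $|m_\infty(2)|\le m(2)<1$, so $m_\infty\not\equiv1$. Choose a circle around $x_0$, of radius less than $\min(\varepsilon/2,\alpha-\gamma)$, on which $m_\infty\ne1$. For large $j$, the functions $K_{\eta_j}(\cdot+i\Im z_j)$ are uniformly bounded on this circle and holomorphic inside it. This contradicts the maximum principle.

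By Lemma 4.2,
$$\int_{\mathbb L}\Psi(xe^u)e^{-zu}du=G(z,x)K_\eta(z),\qquad\beta<\Re z<2.$$
We invert on $\Re z=3/2$ and move the contour to $\Re z=\alpha$, where $|G(z,x)|\le Cx^\alpha$. Under (H1) the contour is one period of a periodic integrand, so the claim follows at once.

In the nonlattice case $G(z,x)=x^zg^*(z)$, and $g^*(z)\to0$ uniformly in the strip as $|\Im z|\to\infty$. It then suffices that $g^*$ is integrable on both lines.

*Case (H3).* Let $f$ be the Poisson transform of $\Phi$. Let $\Theta$ be the $r$-th point of a unit Poisson process, with $\Theta=0$ if $r=0$. Since $(\operatorname{Po}(x)-r)^+$ has the law of $\operatorname{Po}((x-\Theta)^+)$,
$$g=f+f_0,\qquad f_0(x)=b\,\mathbb E\big[F((x-\Theta)^+V)-F(xV)\big].\tag{4.6}$$
By (4.4), $|f_0'(x)|\le C\,\mathbb E[V^2(1+xV)^{\gamma-1}]=O(x^{\gamma-1})$.

Let $g_2$ be the Poisson transform of $\phi''_{k+s_1}\mathbf 1(k\ge2)$, and let $g_1=g-g_2$. For $x\ge1$,
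$$g_1,\ xg_1'=O(x^\gamma),\qquad g_2=O(x^{\gamma-1/4}),\qquad xg_2'=O(x^{\gamma+1/4}).$$
For $x\le1$, all four functions are $O(x^2)$.

Fix $\alpha'\in\{\alpha,3/2\}$. Cut $u\mapsto g_i(e^u)e^{-\alpha'u}$ by a smooth partition of unity into pieces $h_j$ supported in $[j-1,j+1]$. By Cauchy–Schwarz and Plancherel, the Fourier transform of $h_j$ has $L_1$ norm at most $C\|h_j\|_2^{1/2}\|h_j'\|_2^{1/2}$. This is $O(e^{(\gamma-\alpha')j})$ for $j\ge0$ and $O(e^{(2-\alpha')j})$ for $j<0$, which is summable.

*Case (H2).* As in Stone [15], write $\nu=\nu_1+\nu_2$, where $\nu_1$ has a density in $C_c^\infty(0,1)$ and $\nu_2$ has total variation at most $1/2$. Using multiplicative convolution powers, put $F_2(x)=\sum_{j\ge0}\int g(xy)\,\nu_2^{*j}(dy)$. Then $|F_2(x)|\le C\min(x^\gamma,x^2)$, and $\Psi(x)-\int F_2(xy)\,\eta(dy)$ has transform
$$\frac{g^*m_{\nu_1}}{1-m_{\nu_2}}K_\eta=g^*K_\eta-\frac{g^*m_\eta}{1-m_{\nu_2}}.$$
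The factor $m_{\nu_1}$ decays rapidly on vertical lines, so the contour can be moved. The last term is holomorphic, so the residues are unchanged. ∎

*Proof of Theorem 2.1(ii).* Take $\eta$ to be the unit mass at $1$, and use Lemma 4.2. ∎

## 5 Gaussian fluctuations

In this section $\gamma<\beta/2$. If $\beta<1$, we increase $\gamma$ so that $\gamma+1/2>\beta$. This does not change $g$.

### 5.1 Negligible tolls

Call a sequence $(\psi_n)$ of square-integrable functions of the data *negligible* if
$$\epsilon_B:=\limsup_{n\to\infty}\ n^{-\beta/2}\Big\|\sum_{n_v>B}\psi^{(v)}_{n_v}\Big\|\longrightarrow0\quad\text{as }B\to\infty.$$
Sums of negligible sequences are negligible.

**Lemma 5.1.** *If $\mathbb E\psi_n=0$ and $\|\psi_n\|=O(n^\alpha)$ with $0<\alpha<\beta/2$, then $\psi$ is negligible.*

*Proof.* Put $B_j=2^jB$. Let $\mathcal A_{j,l}$ be the set of nodes with $B_j<n_v\le2B_j$ that have exactly $l$ proper ancestors in the same range. This is an antichain, and its nodes lie $l$ generations below $\mathcal A_{j,0}$. Lemma 4.1(a), and (c) with exponent $2$, give
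$$\mathbb E|\mathcal A_{j,l}|\le C(n/B_j)^\beta m(2)^l.$$
By orthogonality, the sum over $\mathcal A_{j,l}$ has norm at most $Cn^{\beta/2}B_j^{\alpha-\beta/2}m(2)^{l/2}$. Summing over $j$ and $l$ gives $\epsilon_B\le CB^{\alpha-\beta/2}$. ∎

**Proposition 5.2.** *Let $Z_n$ be centered and square-integrable, with $Z_0=0$ and negligible toll. Then $n^{-\beta/2}Z_n\approx\sigma(\ln n)\sqrt W\mathcal N$ for some periodic $\sigma\ge0$.*

*Proof.* Let $Z_{n,B}$ be the second sum in (4.2). Put $y_k=\mathbb EZ_k^2$ and $Q_{n,B}=\sum_{v\in\partial_B}y_{n_v}$. Then $Q_{n,B}$ is an additive functional with the bounded toll $\mathbf 1(n>B)\sum_iy_{n_i}\mathbf 1(n_i\le B)$. By Theorem 2.1(i), there is a periodic $\sigma_B\ge0$ with
$$n^{-\beta}Q_{n,B}-\sigma_B^2(\ln n)W\to0\quad\text{in }L_2.$$
Since $\|Z_{n,B}\|^2=\mathbb EQ_{n,B}$,
$$\limsup_n\big|n^{-\beta/2}\|Z_n\|-\sigma_B(\ln n)\big|\le\epsilon_B.$$
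In the lattice case, every tail of $(\ln n)$ is dense modulo $d$. So in both cases $\sup|\sigma_B-\sigma_{B'}|\le\epsilon_B+\epsilon_{B'}$. Thus $\sigma_B$ converges uniformly to some $\sigma$, and the claim on second moments follows.

By approximation, we may assume that the test variable $\xi$ depends only on split vectors at depth less than some $j$. The nodes of $\partial_B$ at such depths contribute $O_2(1)$ to $Z_{n,B}$ and $O(1)$ to $Q_{n,B}$, so we discard them.

Condition on all data outside the subtrees at the remaining nodes of $\partial_B$. This determines $\xi$ and makes the summands independent. For $k\le B$,
$$\mathbb Ee^{i\theta Z_k/n^{\beta/2}}=e^{-\theta^2y_k/(2n^\beta)}+o(n^{-\beta}).$$
As $\mathbb E|\partial_B|=O(n^\beta)$, it follows that
$$\mathbb E\big[\xi e^{i\theta Z_{n,B}/n^{\beta/2}}\big]=\mathbb E\big[\xi e^{-\theta^2\sigma_B^2(\ln n)W/2}\big]+o(1).$$
Let $B\to\infty$. ∎

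### 5.2 The multinomial noise

Put $D(x)=\sum_iF(xV_i)-b\,\mathbb EF(xV)$. Telescoping over generations gives
$$\mathcal F(x)-F(x)=\sum_vD^{(v)}(xM_v),\tag{5.1}$$
and the terms on the right are orthogonal. In the same way, $\sum_vM_v^\alpha=(1-m(\alpha))^{-1}+\mathcal W(\alpha)\in L_2$ for $\alpha>\beta$.

We use repeatedly that $\mathbb E[n_i\mid\mathcal V]=nV_i+O(1)$ and $\mathbb E[(n_i-nV_i)^4\mid\mathcal V]\le C(1+nV_i)^2$.

**Lemma 5.3.** *Let $\mathsf F$ be $F$ or $\mathcal F$, and put $L_n=\sum_i(\mathsf F^{(i)})'(nV_i)\,(n_i-\mathbb E[n_i\mid\mathcal V])$. Then $L$ is centered and negligible, and*
$$\sum_i\big(\mathsf F^{(i)}(n_i)-\mathsf F^{(i)}(nV_i)\big)=L_n+O_2(n^\gamma).$$

*Proof.* By (4.5), $\mathsf F$ satisfies (4.4) with a square-integrable random constant. For $\mathsf F^{(i)}$, this constant is independent of the data at the root. Taylor's formula gives the expansion. Also $\mathbb E[L_n\mid\mathcal G]=0$.

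If $\beta<1$, then (4.3) gives $|\mathcal F'(x)|\le Cx^{\gamma-1/2}\sum_vM_v^{\gamma+1/2}$. Hence $\|L_n\|=O(n^\gamma)$ for both choices of $\mathsf F$, and Lemma 5.1 applies.

Now let $\beta=1$, so that $\sum_iV_i=1$ a.s. Applying (4.1) to $yg'(y)$ shows that $F'$ is bounded and that $F'(x)=\pi(\ln x)+o(1)$, with $\pi$ periodic. Hence $D'(x)\to0$ boundedly. By (5.1) and dominated convergence,
$$\|\mathcal F'(x)-F'(x)\|^2=\sum_v\mathbb E\big[M_v^2(D^{(v)})'(xM_v)^2\big]$$
is bounded and tends to $0$.

Fix $\varepsilon>0$. Choose a smooth periodic $\pi_\varepsilon$ such that $P(x)=\mathsf F'(x)-\pi_\varepsilon(\ln x)$ satisfies $\|P(x)\|\le\varepsilon$ for large $x$. Put $h(x)=x\,\mathbb EP(x)^2$. Then
$$0\le h(x)\le\varepsilon^2x+C_\varepsilon,\qquad|h'(x)|\le C_\varepsilon(1+x)^\gamma.$$

The identity $\sum_iV_iP^{(i)}(xV_i)=P(x)-g'(x)$ holds pathwise for $\mathcal F$. For $F$ it holds in expectation, and then $P$ is deterministic. Given $\mathcal G$, $L_n$ is a centered sum of at most $n$ independent terms, one for each randomly allocated ball. So in both cases
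$$\begin{aligned}\mathbb EL_n^2&\le n\,\mathbb E\sum_iV_i\big(P^{(i)}(nV_i)-P(n)\big)^2\\&=\sum_i\mathbb Eh(nV_i)-h(n)+2ng'(n)\,\mathbb EP(n)\\&=\sum_i\mathbb Eh(n_i)-h(n)+O_\varepsilon(n^{\gamma+1/2}).\end{aligned}$$

Given $\mathcal G$, the variables $L^{(v)}_{n_v}\mathbf 1(n_v>B)$ are martingale differences in breadth-first order. Summing the last bound over $v$, telescoping, and using Lemma 4.1(a), we get
$$\Big\|\sum_{n_v>B}L^{(v)}_{n_v}\Big\|^2\le\mathbb E\sum_{v\in\partial_B}h(n_v)+C_\varepsilon nB^{\gamma-1/2}\le n\big(\varepsilon^2+C_\varepsilon B^{\gamma-1/2}\big).$$
Let $B\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 2.2.* Put $Z_n=X_n-\mathcal F(n)-(a_n-F(n))$, which is centered. We have $\mathcal F(n)=g(n)+\sum_i\mathcal F^{(i)}(nV_i)$. By Lemma 4.2, the toll of $Z_n$ is therefore
$$\sum_i\big(\mathcal F^{(i)}(n_i)-\mathcal F^{(i)}(nV_i)\big)+O_2(n^\gamma)=L_n+O_2(n^\gamma).$$
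The remainder is centered, because the toll and $L_n$ are. Lemmas 5.1 and 5.3 show that Proposition 5.2 applies. Finally, $a_n-F(n)=o(n^{\beta/2})$. ∎

From now on, $L_n$ refers to $\mathsf F=F$. Lemmas 4.2 and 5.3 give, without assuming (H),
$$\phi(T_n)+\sum_ia_{n_i}-a_n=D(n)+L_n+O_2(n^\gamma).\tag{5.2}$$

### 5.3 Proof of Theorem 2.3

If $\beta=1$, a root on $\Re z=1$ is simple and satisfies $V_i^z=V_i$ a.s., so it is inactive. We may therefore increase $\gamma<\beta/2$ so that every active root has $\Re\lambda<\gamma+1/2$ and none has $\gamma\le\Re\lambda<\beta/2$. Fix $\alpha\in(\gamma,\beta/2)$.

Apply Lemma 4.4 pathwise, with $\eta$ the sum of unit masses at the positive $V_i$, minus $\nu$. Then $K_\eta=K$, and
$$D(x)=D^+(x)+D^0(x)+O(x^\alpha).$$
Here $D^+$ and $D^0$ are the sums of the residues of $G(z,x)K(z)$ in $\Re z>\beta/2$ and on $\Re z=\beta/2$, respectively. Both are real and centered.

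Since $G(z,xV_i)=V_i^zG(z,x)$ and $\mathcal W(z)=K(z)+\sum_iV_i^z\mathcal W^{(i)}(z)$, we have, with $R(0)=0$,
$$R(x)=D^+(x)+\sum_iR^{(i)}(xV_i).$$
Define
$$J_n=\sum_{n_v>s+1}(D^0)^{(v)}(n_v),\qquad Z_n=X_n-a_n-R(n)-J_n.$$
By (5.2), the toll of $Z_n$ is
$$L_n+O_2(n^\alpha)+\sum_i\big(R^{(i)}(n_i)-R^{(i)}(nV_i)\big).\tag{5.3}$$

To bound the last sum, write $R$ as a sum of integrals over small circles in $\beta/2<\Re z<\gamma+1/2$. On these circles $\|\mathcal W(z)\|$ is bounded. Split the integral defining $G(z,x)$ at $u=0$. By (4.3), the part with $u>0$ is $O(x^\gamma)$, and the part with $u\le0$ has $x$-derivative $O(x^{\gamma-1/2})$. Therefore
$$\|R(x)-R(y)\|\le C\big(x^\gamma+y^\gamma+|x^{\gamma+1/2}-y^{\gamma+1/2}|\big).$$
As $R^{(i)}$ is independent of $(n_i,V_i)$, the last sum in (5.3) is $O_2(n^\gamma)$.

The toll is thus $L_n$ plus a centered $O_2(n^\alpha)$ term, and Proposition 5.2 applies to $Z_n$. If $p=0$, then $J_n=0$ and we are done.

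**Roots on the critical line.** Let $p\ge1$. Since $\|Z_n\|=O(n^{\beta/2})$, it remains to treat $J_n$. In breadth-first order, $J_n$ is a sum of martingale differences. The conditional variances add up to $Q_n=\sum_{n_v>s+1}u(n_v)$, where
$$u(n)=\mathbb ED^0(n)^2=n^\beta\ln^{q-1}n\,\Big(\sum_{\lambda,\lambda'}n^{i\Im(\lambda-\lambda')}\,\mathbb E\big[\kappa_\lambda(\ln n)\overline{\kappa_{\lambda'}(\ln n)}\big]+o(1)\Big).$$

We claim that
$$\mathbb EQ_n=(\sigma^2(\ln n)+o(1))\,n^\beta\ln^qn.\tag{5.4}$$
By Lemma 4.1(b), we may drop the $o(1)$ term in $u$ and approximate the periodic coefficients uniformly by trigonometric polynomials. It then suffices to treat tolls $n^z\ln^{q-1}n$ with $\Re z=\beta$. Diagonal terms have $m(z)=1$ and $m'(z)=-\mu$, while the others have $m(z)\ne1$. In these two cases, respectively, put
$$h(x)=\frac{x^z\ln^qx}{q\mu},\qquad h(x)=\frac{x^z\ln^{q-1}x}{1-m(z)}\qquad(x\ge1),$$
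and let $h=0$ on $[0,1)$.

We have $\mathbb E|h(n_i)-h(nV_i)|=O(n^{\beta/2}\ln^qn)$. Expanding the powers of $\ln n+\ln V_i$ gives
$$h(n)-\sum_i\mathbb Eh(n_i)=n^z\ln^{q-1}n+o(n^\beta\ln^{q-1}n).$$
By (4.2) and Lemma 4.1, the corresponding functional has mean $h(n)+o(n^\beta\ln^qn)$. This proves (5.4).

Lemma 4.3 now gives $Q_n/(n^\beta\ln^qn)-\sigma^2(\ln n)W\to0$ in $L_2$. By Lemma 4.1(c), the fourth moments of the differences add up to $O(n^{2\beta}\ln^{2q-2}n)$. So the Lyapunov condition holds.

We use the martingale central limit theorem [7, Corollary 3.1]. It states that, for nested filtrations, the conditional Lindeberg condition and convergence in probability of the conditional variance to $\chi$ imply stable convergence to $\sqrt\chi\,\mathcal N$. Our filtration does not depend on $n$, and each row may be truncated at a large depth with negligible error. In the lattice case, we apply the theorem along subsequences on which $\ln n$ converges modulo $d$. Together with $\mathbb EJ_n^2=\mathbb EQ_n$, this completes the proof. ∎

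## 6 Lower bounds and failure of normality

### 6.1 Lower bounds on the variance

*Proof of Proposition 2.5.* Take $B\ge\max(k,s+1)$ so large that $\phi(T_n)$ is determined by the first split for $n>B$. Put $y_n=\operatorname{Var}X_n$ for $n\le B$, and $y_n=\mathbb E\sum_{v\in\partial_B}y_{n_v}$ for $n>B$.

Conditioning on the data at nodes with more than $B$ balls shows that $\operatorname{Var}X_n\ge y_n$. Also $y_n=\sum_i\mathbb Ey_{n_i}$ for $n>B$. For large $n$, a child of the root has $k$ balls with positive probability, so $y_n>0$.

Let $u(n)=n^\beta+n^\alpha-C_0$, where $\beta/2<\alpha<\beta$ and $C_0$ is so large that $u(n)\le0$ whenever $y_n=0$. Then
$$\sum_i\mathbb Eu(n_i)-u(n)=(m(\alpha)-1)n^\alpha+O(n^{\beta/2}),$$
which is nonnegative for $n$ larger than some $B'\ge B$. Choose $c_0>0$ with $y_n\ge c_0u(n)$ for $n\le B'$. Since $\sum_i\mathbb P(n_i=n)<1$, induction extends this inequality to all $n$. ∎

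*Proof of Theorem 2.6(i).* Let $\phi=\delta_k$, and let $\lambda$ be active with $\Re\lambda>\alpha$. Suppose that $\operatorname{Var}X_n=O(n^{2\alpha})$. By (5.2),
$$\mathbb E[X_n\mid\mathcal V]-a_n=D(n)+O_2(n^\gamma),$$
so $\|D(n)\|=O(n^\alpha)$. As $D'(x)=O(x^\gamma)$, this bound extends to real $x\ge1$. Also $D(x)=O(x^2)$ near $0$.

Thus $D^*$ is an $L_2$-valued holomorphic function on $\alpha<\Re z<2$. It equals $g^*K$ for $\Re z>\beta$, and hence throughout. This forces $g^*(\lambda)=0$. We show that in fact $g^*(\lambda)\ne0$.

If $r=0$ and $k>s$, then $g^*(z)=\Gamma(k-z)/k!$, which has no zeros.

In general, let $k>s$ and $k'=k-s_1\ge3$. Then $F\ge0$, $F(x)=O(x^3)$ near $0$, and $f(x)=e^{-x}x^{k'}/k'!$ in (4.6). Put $\bar F(y)=b\,\mathbb EF(yV)$. A change of variables gives
$$f_0^*(z)=\int_0^\infty\bar F(y)\,\mathbb E\big[(y+\Theta)^{-z-1}-y^{-z-1}\big]\,dy.$$
This holds first for $\beta<\Re z<2$, and then by analytic continuation for $\gamma<\Re z<2$. With $w=1+\Re\lambda$, the mean value inequality yields
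$$|f_0^*(\lambda)|\le r\,|\lambda+1|\,m(w)F^*(w).$$
Moreover, $F(x)=f(x)+\mathbb E\bar F((x-\Theta)^+)$ implies $F^*(w)\le f^*(w)+m(w)F^*(w)$, and $m(w)<1$.

Since $f^*(z)=\Gamma(k'-z)/k'!$, we conclude that $f_0^*(\lambda)=O(k^{-2-\Re\lambda})$ as $k\to\infty$, whereas $|f^*(\lambda)|\sim k^{-1-\Re\lambda}$. Hence $g^*(\lambda)\ne0$ for large $k$. ∎

### 6.2 Proof of Theorem 2.6(ii)

The number $g^*(\lambda)$ is the mean value of $c(\lambda,\cdot)$. So the last assertion of (ii) follows from the preceding proof.

Among the poles of the functions $G(z,x)K(z)$, let $\rho_1>\beta/2$ be the largest real part, and let $p_1$ be the largest order on that line. Define $\kappa_\lambda$ by (2.1), with $p_1$ in place of $p$. Summing over the active roots on this line, put
$$\zeta(t)=\sum_\lambda e^{it\Im\lambda}\kappa_\lambda(t),\qquad Y(t)=\sum_\lambda e^{it\Im\lambda}\sum_vM_v^\lambda\kappa_\lambda^{(v)}(t).$$
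These are real by conjugation symmetry. By Theorem 2.3,
$$\frac{X_n-a_n}{n^{\rho_1}\ln^{p_1-1}n}-Y(\ln n)\to0\quad\text{in }L_2,$$
and by construction
$$Y(t)=\zeta(t)+\sum_{i:V_i>0}V_i^{\rho_1}Y^{(i)}(t+\ln V_i).\tag{6.1}$$
Distinct characters of $\mathbb L$ are linearly independent, so $\zeta\not\equiv0$. Since $\mathbb E[Y(t)\mid\mathcal V]=\zeta(t)$, the number $\bar y=\sup_t\mathbb EY(t)^2$ is positive and finite.

Suppose that the standardized $X_n$ converges to $\mathcal N$. The function $Y$ is almost periodic in $L_2$, and $\ln(n+1)-\ln n\to0$. So each $Y(t)$ is an $L_2$ limit of $Y(\ln n_j)$ for some $n_j\to\infty$. Hence every $Y(t)$ is centered normal, possibly degenerate.

Put $\omega=1-\max_iV_i^\beta$. Because $S(\beta)=1$, the largest splitter is $1-O(\omega)$ and the others are at most $\omega^{1/\beta}$. Thus $|S(z)-1|\le C\sqrt\omega$ on compact subsets of $\Re z\ge\beta/2$. Writing $K=1+(S-1)/(1-m)$ in (2.1) gives $|\zeta(t)|\le C\sqrt\omega$. Furthermore, with $c_1=2\rho_1/\beta-1\in(0,1]$,
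$$S(2\rho_1)\le(1-\omega)^{c_1}\le1-c_1\omega.$$

Take moment generating functions in (6.1), conditioning on $\mathcal V$, and then take the supremum over $t$. For every $\theta>0$ we obtain
$$1\le\mathbb E\exp\big(C\theta\sqrt\omega-c_1\bar y\,\theta^2\omega/2\big).$$
The integrand is bounded uniformly in $\theta$, and tends to $\mathbf 1(\omega=0)$ as $\theta\to\infty$. Hence $\max_iV_i=1$ a.s., which contradicts $\sum_i\mathbb P(V_i>0)>1$. ∎
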